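\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}_p}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bkap}{\boldsymbol{\kappa}}

\begin{document}
\title[A short proof of Vraciu's formula]
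{A short proof of Vraciu's formula for the degrees of relations on
$x_1^{d_1},\ldots,x_n^{d_n},(x_1+\cdots+x_n)^{d_{n+1}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vraciu computed the least degree of a non-Koszul relation on
$x_1^{d_1},\ldots,x_n^{d_n},(x_1+\cdots+x_n)^{d_{n+1}}$ in characteristic $p$,
for $n\ge3$ and exponents of comparable size. We give a short, self-contained
proof of her theorem. A relation of least degree either satisfies the lower
bound valid in characteristic zero or descends along the Frobenius map, and
rounding the exponents finishes the argument. The same alternative gives a
formula for arbitrary exponents.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the following question, studied by Vraciu in \cite{V}.

\begin{question}\label{question}
Let $K$ be a field of characteristic $p>0$, and put
$f=x_1+\cdots+x_n\in K[x_1,\ldots,x_n]$. In which degree does the first
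non-Koszul relation on $x_1^{d_1},\ldots,x_n^{d_n},f^{d_{n+1}}$ occur?
\end{question}

\begin{notation}
Bold letters denote $(n+1)$-tuples of positive integers, except that $\beps$
has entries in $\{0,1\}$. Tuples are compared entry by entry, and
$\one=(1,\ldots,1)$. We put
$$
h(\bd)=\frac{d_1+\cdots+d_{n+1}-n+1}{2},\qquad
A=\frac{K[x_1,\ldots,x_n]}{(x_1^{d_1},\ldots,x_n^{d_n})}.
$$
A homogeneous relation $a_1x_1^{d_1}+\cdots+a_nx_n^{d_n}+gf^{d_{n+1}}=0$ has as
its degree the common degree of its terms. The least degree of a non-Koszul
relation is denoted $\E(\bd)$. Since $x_1^{d_1},\ldots,x_n^{d_n}$ is a regular
sequence, the relation is Koszul exactly when $g=0$ in $A$. Thus
\begin{equation}\label{def}
\E(\bd)=d_{n+1}+\min\{\deg g \mid
0\ne g\in A \text{ homogeneous},\ f^{d_{n+1}}g=0\}.
\end{equation}
\end{notation}

\begin{observation}\label{symmetry}
The function $\E$ is symmetric, because every permutation of
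$x_1,\ldots,x_n,-f$ is induced by a linear automorphism of the polynomial ring.
By (\ref{def}), we have $\E(\bd)\ge\max_i d_i$ and $\E(\one)=1$.
\end{observation}

In characteristic zero, Reid, Roberts and Roitman \cite{RRR} showed that the
answer is $\lceil h(\bd)\rceil$ when none of the $n+1$ powers is redundant. In
characteristic $p$, the case $n=2$ was settled by Han \cite{Han}. The theorem
that we reprove is the main result of \cite{V}.

\begin{theorem}[Vraciu, {\cite[Theorem 1.6]{V}}]\label{main}
Let $n\ge3$.

{\rm (I)} Let $q=p^e$ and $d_i=k_iq+r_i$, where $1\le k_i\le p-1$ and
$0\le r_i\le q-1$. If $k_i\le\lfloor h(\bk)\rfloor$ for all $i$, then
\begin{equation}\label{answer}
\E(\bd)=\min_{\beps\in\{0,1\}^{n+1}}
\Bigl\{q\,\E(\bk+\beps)+\sum_{\epsilon_i=0}r_i\Bigr\}.
\end{equation}

{\rm (II)} If $1\le\kappa_i\le p$ and $\kappa_i\le\lfloor h(\bkap)\rfloor$ for
all $i$, then $\E(\bkap)=\min\{\lceil h(\bkap)\rceil,\,p\}$.
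\end{theorem}

\begin{observation}\label{vertices}
With $\bk$ as in (I), every $\bu=\bk+\beps$ satisfies
$u_i\le\lceil h(\bu)\rceil$ for all $i$, since
$h(\bu)\ge h(\bk)+\epsilon_i/2\ge k_i+\epsilon_i/2$. We will prove (II) under the
weaker hypothesis $\kappa_i\le\lceil h(\bkap)\rceil$, so that it evaluates every
term of (\ref{answer}).
\end{observation}

\begin{example}
Take $p=3$, $q=9$ and $\bd=(10,11,13,17)$, so $\bk=\one$. For
$\sum\epsilon_i=0,1,2,3,4$, the value of $\mathcal E_3(\one+\beps)$ is
$1,2,2,3,3$. Hence $\mathcal E_3(\bd)=\min\{9+15,\,18+3,\,27\}=21$, while the
value in characteristic zero is $25$.
\end{example}

The difficult half of (\ref{answer}) is the inequality $\ge$. In \cite{V} it is
proved by following cancellations among $q$th powers of relations, after a long
case analysis of the remainders $r_i$ and their leading digits. We need neither
step. Instead we show that, for any exponents, either
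$\E(\bd)\ge\lceil h(\bd)\rceil$ or $\E(\bd)$ is accounted for by the $p$th power
of a relation (Proposition~\ref{dichotomy}). In the first case, rounding the
$d_i$ to multiples of $q$ produces a term of (\ref{answer}) that is at most
$\lceil h(\bd)\rceil$ (Lemma~\ref{rounding}). In the second case we use
induction on $e$.

The closest earlier work concerns the weak Lefschetz property of monomial
complete intersections, which amounts to the inequality
$\E(\bd)\ge\lceil h(\bd)\rceil$. This property was characterized by Kyomuhangi,
Marangone, Raicu and Reed \cite{KMRR3} and by LaClair \cite{L}. Our
Corollary~\ref{centered}, on Jordan blocks of length prime to $p$, is due to the
former authors (\cite[Proposition 5.4]{KMRR1}, \cite[Proposition 3.3]{KMRR2}).
LaClair quotes it and combines it with Frobenius descent, and
Proposition~\ref{dichotomy} uses the same combination. What we add is the
deduction of the exact value (\ref{answer}), together with a brief direct proof
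of the fact about Jordan blocks. That proof differentiates a relation, a device
already used in \cite{RRR} and \cite{V}. No result from these papers is assumed:
beyond (\ref{def}), we use only the Jordan decomposition of a graded nilpotent
operator.

Sections 2 and 3 contain the whole proof of Theorem~\ref{main}. Section 4 records
the answer to Question~\ref{question} for arbitrary exponents.

\section{Proof of the first inequality}

The upper bounds in this section are essentially known; compare
\cite[Theorems 1.5 and 2.2, Lemma 3.2]{V}. Unless stated otherwise, $n\ge1$ and
the exponents are arbitrary.

\begin{definition}
A \emph{string} of a graded $K[T]$-module is a graded direct summand with a
basis $g,Tg,\ldots,T^{c-1}g$, where $g$ is homogeneous and $T^cg=0$. Its
\emph{length} is $c\ge1$ and its \emph{type} is $(j,c)$, where $j=\deg g$.
\end{definition}

Every finite-dimensional graded $K[T]$-module is a direct sum of strings. Let
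$T$ act on $A$ as $f$. On a string of type $(j,c)$, the kernel of $f^{d_{n+1}}$
begins in degree $j+\max\{c-d_{n+1},0\}$. Hence (\ref{def}) becomes
\begin{equation}\label{strings}
\E(\bd)=\min_{(j,c)}\bigl(j+\max\{c,d_{n+1}\}\bigr),
\end{equation}
where $(j,c)$ runs over the types in any one decomposition of $A$ into strings.

\begin{notation}
For a power $q$ of $p$, put
$$
\rho(\bd,\bv)=\sum_{i=1}^{n+1}\max\{d_i-v_i,0\},\qquad
\Min_q(\bd)=\min_{\bu}\{q\,\E(\bu)+\rho(\bd,q\bu)\},
$$
where $\bu$ runs over all tuples of positive integers. Note the triangle
inequality $\rho(\bd,\bu)\le\rho(\bd,\bv)+\rho(\bv,\bu)$.
\end{notation}

\begin{lemma}\label{basic}
Let $q$ be a power of $p$.
\begin{enumerate}
\item[(a)] $\E(\bd)\le\E(\bv)+\rho(\bd,\bv)$ for all $\bd$ and $\bv$.
\item[(b)] $\E(\bd)\le\Min_q(\bd)$.
\item[(c)] If $q\ba\le\bd\le q\bb$, then the minimum defining $\Min_q(\bd)$ is
attained at some $\bu$ with $\ba\le\bu\le\bb$.
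\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{strings}), raising $d_{n+1}$ by one raises $\E(\bd)$ by zero or
one. By symmetry this holds for each entry. Now pass from $\bv$ to $\bd$ one
entry at a time.

(b) Let $J=(x_1^{u_1},\ldots,x_n^{u_n})$ and
$J^{[q]}=(x_1^{qu_1},\ldots,x_n^{qu_n})$. If $g\notin J$ and
$gf^{u_{n+1}}\in J$, then $g^qf^{qu_{n+1}}\in J^{[q]}$. Also
$g^q\notin J^{[q]}$, since the monomials of $g^q$ are the $q$th powers of those
of $g$. So $\E(q\bu)\le q\,\E(\bu)$, and we apply (a) with $\bv=q\bu$.

(c) We use (a). If $u_i>b_i$, lowering $u_i$ by one leaves $\rho(\bd,q\bu)$
unchanged and does not raise $\E(\bu)$. If $u_i<a_i$, raising $u_i$ by one
lowers $\rho(\bd,q\bu)$ by $q$ and raises $q\,\E(\bu)$ by at most $q$.
\end{proof}

In the setting of Theorem~\ref{main}(I) we have
$\rho(\bd,q(\bk+\beps))=\sum_{\epsilon_i=0}r_i$. So, by (c), \emph{the right
side of {\rm(\ref{answer})} is $\Min_q(\bd)$}, and (b) is the inequality $\le$
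in (\ref{answer}).

We need one more upper bound, which comes from characteristic zero. Its proof
uses the classical product of differences attached to a two-row tableau.

\begin{lemma}\label{char0}
For every $\bu$ we have
$\E(\bu)\le H(\bu):=\max\{u_1,\ldots,u_{n+1},\lceil h(\bu)\rceil\}$.
\end{lemma}

\begin{proof}
Put $s=\sum_{i=1}^{n+1}(u_i-1)$ and $t=H(\bu)-1$. Since $h(\bu)=s/2+1$, we have
$s/2\le t\le s$. Let $y_1,\ldots,y_n$ be variables over $\mathbb Q$, and let
$y_{n+1}=0$. Let $z_1,\ldots,z_s$ be the list made of $u_1-1$ copies of $y_1$,
then $u_2-1$ copies of $y_2$, and so on up to $y_{n+1}$. Set
$$
P=\prod_{l=1}^{s-t}(z_l-z_{l+t}).
$$
No factor is zero, because $t\ge u_i-1$ for all $i$. No position of the list is
used twice, because $s-t\le t$. So each symbol $y_i$ occurs in fewer than $u_i$
factors. The derivation $\partial=\sum_{i=1}^n\partial/\partial y_i$ kills the
factors in which $y_{n+1}$ does not occur, and therefore
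$\partial^{u_{n+1}}P=0$.

Letting $x_i$ act as $\partial/\partial y_i$ on $y_1^{u_1-1}\cdots y_n^{u_n-1}$
identifies $\mathbb Q[x_1,\ldots,x_n]/(x_1^{u_1},\ldots,x_n^{u_n})$ with the
space of polynomials of degree less than $u_i$ in each $y_i$. Then $P$
corresponds to a nonzero form $g$ with $f^{u_{n+1}}g=0$, of degree
$(s-u_{n+1}+1)-(s-t)=H(\bu)-u_{n+1}$. Scale $g$ so that its coefficients in the
monomial basis are integers with greatest common divisor $1$, reduce modulo $p$,
and apply (\ref{def}).
\end{proof}

\section{Proof of the second inequality}

We start with two variables. The first conclusion of the next lemma goes back to
\cite{HM} and the second to \cite{KMRR1}; see also \cite{GPX} for related
results on the lengths of the strings.

\begin{lemma}\label{two}
Let $B=K[x,y]/(x^a,y^b)$ and $T=x+y$. If $B$ has a string of type $(j,c)$ with
$p\nmid c$, then $p\nmid a$ and $2j+c-1=a+b-2$.
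\end{lemma}

\begin{proof}
Let $g$ generate the string, and consider the graded ring
$$
C=B/(T^cB:T^{c-1}).
$$
Since the string is a direct summand, $T^{c-1}g\notin T^cB$, so $g\ne0$ in $C$.
For any derivation $D$ of $B$ we have
$$
0=D(T^cg)=c\,T^{c-1}D(T)\,g+T^cD(g).
$$
As $p\nmid c$, it follows that $D(T)g=0$ in $C$. If $p$ divided $a$, we could
take $D=\partial/\partial x$ and get $g=0$ in $C$. Hence $p\nmid a$.

The derivation $D=x\,\partial/\partial x$ is always defined on $B$, and gives
$xg=0$ in $C$. But $T=0$ in $C$, so $C$ is generated by $x$, and $g$ is a
nonzero scalar multiple of $x^j$ there. Thus $C\cong K[x]/(x^{j+1})$. The
definition of $C$ does not involve $g$, so all strings of $B$ of length $c$
begin in the same degree $j$.

Finally, the coefficient of $x^{a-1}y^{b-1}$ in a product is a perfect pairing
$B_i\times B_{a+b-2-i}\to K$ for which $T$ is self-adjoint. So $B$ is isomorphic
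to its dual as a $K[T]$-module, and the dual of our string is a string of $B$ of
length $c$ beginning in degree $a+b-2-(j+c-1)$. This degree must be $j$.
\end{proof}

\begin{corollary}[\cite{KMRR1,KMRR2}]\label{centered}
The module $A$ has a decomposition into strings in which every type $(j,c)$
with $p\nmid c$ satisfies $2j+c-1=\sum_{i=1}^n(d_i-1)$.
\end{corollary}

\begin{proof}
For $n=1$, $A$ is a single string of type $(0,d_1)$. For $n>1$, write
$A=A'\otimes_K K[x_n]/(x_n^{d_n})$ and decompose $A'$ by induction. A string of
$A'$ of type $(j',a)$ contributes to $A$ a summand
$B=K[x,y]/(x^a,y^{d_n})$ with degrees raised by $j'$, where $x$ acts as
$x_1+\cdots+x_{n-1}$ and $y$ as $x_n$. Decompose each such $B$ into strings. A
string of $B$ of type $(j,c)$ has type $(j'+j,c)$ in $A$. If $p\nmid c$, then
$p\nmid a$ by Lemma~\ref{two}, and that lemma and the induction hypothesis give
\[
2(j'+j)+c-1=(2j'+a-1)+(d_n-1)=\sum_{i=1}^n(d_i-1).\qedhere
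\]
\end{proof}

\begin{prop}\label{dichotomy}
For every $\bd$ we have $\E(\bd)\ge\min\{\lceil h(\bd)\rceil,\ \Min_p(\bd)\}$.
\end{prop}

\begin{proof}
In the decomposition of Corollary~\ref{centered}, choose a string of type
$(j,c)$ that attains the minimum in (\ref{strings}). If $p\nmid c$, then
$$
\E(\bd)\ge j+\frac{c+d_{n+1}}2=h(\bd),
$$
and we are done because $\E(\bd)$ is an integer.

Suppose that $c=pw$. The generator of the string is killed by
$f^c=(x_1^p+\cdots+x_n^p)^w$. Group its monomials by the residues of their
exponents modulo $p$. Multiplication by $f^c$ preserves these residues, so it
kills each group. We obtain a nonzero element of $A_j$, killed by $f^c$, of the
form
$$
x_1^{\alpha_1}\cdots x_n^{\alpha_n}\,G(x_1^p,\ldots,x_n^p),
\qquad 0\le\alpha_i<d_i.
$$
For $i\le n$ let $u_i\ge1$ be the least integer with $\alpha_i+pu_i\ge d_i$, and
let $u_{n+1}=w$. For any polynomial $F$, the element
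$x_1^{\alpha_1}\cdots x_n^{\alpha_n}F(x_1^p,\ldots,x_n^p)$ vanishes in $A$
exactly when $F\in(x_1^{u_1},\ldots,x_n^{u_n})$. So this ideal contains $Gf^w$
but not $G$, and $\E(\bu)\le\deg G+w$. Since $\alpha_i\ge\max\{d_i-pu_i,0\}$, we
conclude that
\begin{align*}
\E(\bd)=j+\max\{pw,d_{n+1}\}
&=p(\deg G+w)+\sum_{i=1}^n\alpha_i+\max\{d_{n+1}-pw,0\}\\
&\ge p\,\E(\bu)+\rho(\bd,p\bu)\ \ge\ \Min_p(\bd).\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where the hypotheses on $n$ and $\bk$ in
Theorem~\ref{main}(I) are needed.

\begin{lemma}\label{rounding}
Let $n\ge3$, let $\bk$ be as in Theorem~\ref{main}{\rm(I)}, and let $q=p^e>1$.
If $q\bk\le\bd\le q(\bk+\one)$, then $\Min_q(\bd)\le\lceil h(\bd)\rceil$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $p=2$. Then $\bk=\one$. Put $r=\sum_i(d_i-q)$. We have
$\E(\one)=1$, and $\E(2\cdot\one)\le2$ by Lemma~\ref{basic}(b). So $\Min_q(\bd)$
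is at most $q+r$ and at most $2q$. Adding these bounds,
$$
2\Min_q(\bd)\le3q+r\le2q+(n-1)(q-1)+r=2h(\bd).
$$

{\bf Case 2:} $p$ is odd. Choose $u_i\in\{k_i,k_i+1\}$ with
$|d_i-qu_i|\le(q-1)/2$. By symmetry we may assume that
$|d_1-qu_1|\ge|d_2-qu_2|$. If $h(\bu)$ is not an integer, replace $u_1$ by the
other element of $\{k_1,k_1+1\}$; this changes $|d_1-qu_1|$ into
$q-|d_1-qu_1|$. In either event $h(\bu)$ is now an integer, and the first two
distances add up to at most $q$. Since $n\ge3$,
$$
\sum_{i=1}^{n+1}|d_i-qu_i|\le q+(n-1)\frac{q-1}2\le1+(n-1)(q-1).
$$
From $\max\{z,0\}=(z+|z|)/2$ we get the identity
\begin{equation}\label{taxicab}
q\,h(\bu)+\rho(\bd,q\bu)
=h(\bd)+\frac12\Bigl(\sum_{i=1}^{n+1}|d_i-qu_i|-(n-1)(q-1)\Bigr).
\end{equation}
By Observation~\ref{vertices} and Lemma~\ref{char0}, $\E(\bu)\le h(\bu)$.
Therefore $\Min_q(\bd)\le h(\bd)+\frac12$. This suffices, because $\Min_q(\bd)$
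is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(I) By Section 2, it remains to prove that $\E(\bd)\ge\Min_q(\bd)$. We fix $\bk$
and prove this for all $\bd$ with $q\bk\le\bd\le q(\bk+\one)$, by induction on
$e$. For $e=0$, take $\bu=\bd$ in the definition of $\Min_1(\bd)$.

Let $e\ge1$ and $q'=q/p$. By Proposition~\ref{dichotomy} and
Lemma~\ref{rounding}, it is enough to show that $\Min_p(\bd)\ge\Min_q(\bd)$. By
Lemma~\ref{basic}(c), we have $\Min_p(\bd)=p\,\E(\bv)+\rho(\bd,p\bv)$ for some
$\bv$ with $q'\bk\le\bv\le q'(\bk+\one)$. By induction,
$\E(\bv)\ge q'\E(\bu)+\rho(\bv,q'\bu)$ for some $\bu$. Hence
$$
\Min_p(\bd)\ge q\,\E(\bu)+\rho(p\bv,q\bu)+\rho(\bd,p\bv)
\ge q\,\E(\bu)+\rho(\bd,q\bu)\ge\Min_q(\bd).
$$

(II) Assume that $\kappa_i\le p$ and $\kappa_i\le\lceil h(\bkap)\rceil$ for all
$i$. Every term in the definition of $\Min_p(\bkap)$ is at least $p$, and the
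term $\bu=\one$ equals $p$. So $\Min_p(\bkap)=p$. Now Lemmas~\ref{basic}(b)
and~\ref{char0} give $\E(\bkap)\le\min\{\lceil h(\bkap)\rceil,p\}$, and
Proposition~\ref{dichotomy} gives the opposite inequality.
\end{proof}

\section{Arbitrary exponents and the weak Lefschetz property}

Without Lemma~\ref{rounding}, every power of $p$ can contribute, as in Han's
theorem for $n=2$ (see \cite[Theorem 2.3]{V}). Recall the explicit function $H$
from Lemma~\ref{char0}.

\begin{theorem}\label{general}
For all $n\ge1$ and all $\bd$,
$$
\E(\bd)=\min_{q,\,\bu}\{q\,H(\bu)+\rho(\bd,q\bu)\},
$$
where $q$ runs over $1,p,p^2,\ldots$ and $\bu$ over all tuples of positive
integers.
\end{theorem}

\begin{proof}
Lemmas~\ref{basic}(b) and~\ref{char0} give $\le$. We prove $\ge$ by induction on
the integer $\E(\bd)$. If $\E(\bd)\ge\lceil h(\bd)\rceil$, then
Observation~\ref{symmetry} gives $\E(\bd)\ge H(\bd)$, which is the term with
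$q=1$ and $\bu=\bd$. Otherwise Proposition~\ref{dichotomy} gives
$\E(\bd)\ge p\,\E(\bv)+\rho(\bd,p\bv)$ for some $\bv$. Then $\E(\bv)<\E(\bd)$,
so $\E(\bv)\ge qH(\bu)+\rho(\bv,q\bu)$ for some $q$ and $\bu$. By the triangle
inequality, $\E(\bd)\ge pq\,H(\bu)+\rho(\bd,pq\,\bu)$.
\end{proof}

Only the powers $q\le H(\bd)$ matter. Raising one entry of $\bu$ by one raises
$H(\bu)$ by zero or one, so the proof of Lemma~\ref{basic}(c) also lets us
restrict $u_i$ to the positive values among $\lfloor d_i/q\rfloor$ and
$\lceil d_i/q\rceil$.

\begin{example}
For $p=5$ and $\bd=(7,7,7,18)$, formula (\ref{answer}) fails, and the value
$\mathcal E_5(\bd)=19$ is found by computer in \cite[Example 1.9]{V}. In
Theorem~\ref{general}, $q=1$ gives $H(\bd)=19$. For $q=5$ we take
$u_1,u_2,u_3\in\{1,2\}$ and $u_4\in\{3,4\}$. If $H(\bu)\ge4$, the term is at
least $20$. If $H(\bu)=3$, then $u_4=3$ and some $u_i=1$, so the term is at
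least $15+3+2=20$. The minimum is indeed $19$.
\end{example}

\begin{observation}
The ring $K[x_1,\ldots,x_{n+1}]/(x_1^{d_1},\ldots,x_{n+1}^{d_{n+1}})$ fails the
weak Lefschetz property exactly when $\E(\bd)<h(\bd)$
\cite[Corollary 2.2]{KV}. So Theorem~\ref{general} is a quantitative form of the
criteria in \cite{KMRR3} and \cite{L}. When $H(\bu)=h(\bu)$, identity
(\ref{taxicab}) shows that the term indexed by $q$ and $\bu$ is less than
$h(\bd)$ exactly when $\sum_i|d_i-qu_i|<(n-1)(q-1)$. These inequalities
correspond to the taxicab balls of \cite{L}.
\end{observation}

\end{document}
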